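\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cat}{\mathscr{C}}
\newcommand{\dg}{\mathscr{D}\mathscr{F}}
\newcommand{\gra}{\overline{K}_{n+1}}
\newcommand{\un}{\underline{n}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ej}[thm]{Example}

\begin{document}

\title{\textbf{Duality functors and the Legendre map}%
\footnote{Mathematics Subject Classification: 53D17 (primary), 18D05, 20E22,
55R99 (secondary).}
\footnote{Keywords: $n$-fold vector bundles, duality, cotangent bundles,
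Legendre map, extensions of symmetric groups.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $n$ ways of dualizing an $n$-fold vector bundle generate a group $\dg_n$.
Gracia-Saz and Mackenzie showed that it is an extension of $S_{n+1}$ by a
product of $\frac12(n+1)(n-2)$ groups of order $2$, described the kernel by
graphs, and found the centre. We give a short proof of these results which needs
neither the existence of decompositions nor a formula for the dual of a
statomorphism. Each dualization gives a Legendre map $T^*A\to T^*A^*$; this map
contains one minus sign, and the graphs record where the sign falls. We also show
that the extension splits if and only if $n\not\equiv3\pmod 4$.
\end{abstract}

\section{Introduction}

In \cite{GM12}, Gracia-Saz and Mackenzie determined the group $\dg_n$ of duality
functors of $n$-fold vector bundles. This continued their work on the triple case
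\cite{GM09}, and the work of Mackenzie \cite{M99,M05} and of Konieczna and
Urba\'nski \cite{KU} on the double case. The purpose of the present paper is to
give a simpler proof of their theorem.

The first two cases show what has to be explained. A double vector bundle has side
bundles $E_1$, $E_2$ and a core, whose dual we call $E_0$. The dualization $X_k$
exchanges $E_0$ with $E_k$, and in this way $\dg_2$ is identified with $S_3$. For a
triple vector bundle the operation $(X_1X_2X_1X_3)^2$ returns each side bundle and
core to its place. Nevertheless no natural isomorphism between it and the
identity functor is the identity on all these bundles, and $\dg_3$ has order $96$
rather than $24$.

For the general case, let $S_{n+1}$ permute $[n]=\{0,1,\dots,n\}$, and let $\gra$
be the group of graphs with vertex set $[n]$, added by symmetric difference of
their edge sets. Write $c_{ij}$ for the graph with the single edge $\{i,j\}$. The
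main theorem of \cite{GM12} (Theorems 5.1 and 5.2, Corollary 5.3 and
Proposition~7.3 there) says that, for $n\geq2$, the formula
\begin{equation}\label{eq:Psi}
\Psi(X_k)=\bigl(c_{0k},(0\,k)\bigr)
\end{equation}
embeds $\dg_n$ in $\gra\rtimes S_{n+1}$, and that in the resulting exact sequence
\begin{equation}\label{eq:ses}
1\longrightarrow K_{n+1}\longrightarrow \dg_n
\overset{\pi}{\longrightarrow} S_{n+1}\longrightarrow 1
\end{equation}
the kernel consists of the graphs with all valencies even and an even number of
edges. Thus $K_{n+1}$ is a product of $\frac12(n+1)(n-2)$ copies of the group $C_2$
of order $2$, and the centre of $\dg_n$ is nontrivial exactly when $4$ divides $n$.

The proof in \cite{GM12}, which is the only one we know of for general $n$, starts
from the theorem that every $n$-fold vector bundle can be decomposed
\cite{GR,HJ}. It parametrizes changes of decomposition by multilinear maps indexed
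by partitions of $[n]$, computes the effect of $X_k$ on these as an alternating
sum over factorizations of partitions, and obtains generators for $K_{n+1}$ from a
presentation of $S_{n+1}$.

We replace these steps by one observation about the Legendre map
$$
T^*A\to T^*A^*,\qquad (b,a,p,\alpha)\mapsto(b,\alpha,-p,a),
$$
of an ordinary vector bundle $A$. The cotangent bundle of an $n$-fold vector bundle
$E$ has building bundles $E_I$ indexed by the subsets $I$ of $[n]$. When $A$ is the
$k$th structure on $E$, the minus sign falls on those $E_I$ for which $I$ contains
the edge $\{0,k\}$. By composing Legendre maps we find that an operation with
trivial permutation \emph{is} naturally isomorphic to the identity, by an
isomorphism which changes the sign of $E_I$ once for each edge of its graph inside
$I$. An example on $\R^3$ shows that these signs cannot be removed. The rest is a
calculation with triangles.

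The Legendre map is due to Tulczyjew \cite{T} for tangent bundles and is given for
any vector bundle by Mackenzie and Xu \cite{MX}. Mackenzie \cite{M05} used it to
explain duality for $n=2$, and proposed that in general $E$ and its duals be viewed
as faces of $T^*E$. Grabowski and Rotkiewicz \cite[\S5]{GR} showed that $E$ and its
duals have isomorphic cotangent bundles, and that these $n+1$ objects are closed
under duality up to natural identifications. Those identifications do not see
$K_{n+1}$; our contribution is to follow their signs. The graphs and the formula
\eqref{eq:Psi} come from \cite{GM12}, and the example on $\R^3$ is a form of the
calculation for double vector bundles in \cite[\S2]{GM09}.

Sections \ref{sect:nvb} and \ref{sect:dfg} set up the definitions. We use no result
of \cite{GM09} or \cite{GM12}, and quote only the three foundational facts about
vector bundles and double vector bundles stated in Section~\ref{sect:nvb}. The
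embedding is proved in Section~\ref{sect:signs} and the kernel is found in
Section~\ref{sect:K}. In Section~\ref{sect:desc} we find the centre, and also decide
when \eqref{eq:ses} splits, a question left open in \cite{GM12}.

\section{$n$-fold vector bundles}
\label{sect:nvb}

Throughout, $n\geq2$, $\un=\{1,\dots,n\}$, $I^c=[n]\setminus I$ and
$\lambda_k=(0\,k)$. Vector bundles are smooth, real and of finite rank. We identify
a vector bundle with its double dual, and its base with its zero section.

\subsection*{Scalar multiplications}

A smooth map between vector bundles is a morphism if and only if it commutes with
the scalar multiplications. Two vector bundle structures on one manifold form a
double vector bundle if and only if their scalar multiplications commute
\cite[\S\S2,\,3]{GR}. By these two facts the usual definition, in terms of a cube
of vector bundles, takes the following form \cite[\S4]{GR}.

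\begin{df}
An \emph{$n$-fold vector bundle} is a manifold $E$ with $n$ vector bundle
structures whose scalar multiplications $h_1(s_1),\dots,h_n(s_n)$, $s_i\in\R$,
commute. A \emph{morphism} is a smooth map which commutes with every $h_i(s)$. The
\emph{final base} $M$ is the image of the retraction $h_1(0)\cdots h_n(0)$.
\end{df}

Let $\T$ be the group of tuples $t=(t_0,\dots,t_n)$ of nonzero reals, and write
$t^I=\prod_{i\in I}t_i$. We let $t$ act on $E$ as $h_1(t_1)\cdots h_n(t_n)$, so that
$t_0$ has no effect for the moment. By continuity, the morphisms are just the smooth
$\T$-equivariant maps. Permutations act on $\T$ by $(\sigma t)_{\sigma(i)}=t_i$.

\begin{ej}\label{ej:dec}
Take a vector bundle $E_I\to M$ for each nonempty $I\subseteq\un$. On their fibre
product, let $h_i(s)$ multiply by $s$ the components $e_I$ with $i\in I$. This is
the \emph{decomposed} $n$-fold vector bundle on the $E_I$.
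\end{ej}

\subsection*{The building bundles}

The \emph{building bundles} of an $n$-fold vector bundle $E$ are its side bundles
and the ultracores of its faces over $M$; that is, for nonempty $I\subseteq\un$,
$$
E_I=\{e\in E \mid h_i(0)e\in M\text{ for }i\in I,\quad
h_j(0)e=e\text{ for }j\in\un\setminus I\}.
$$
It is convenient here to put $E_\emptyset=TM$. All of these can be read off from the
tangent spaces along $M$.

\begin{lem}\label{lem:weights}
There is a canonical splitting $TE|_M=\bigoplus_{I\subseteq\un}E_I$ in which $t$
acts on $E_I$ as $t^I$. The map which a morphism induces on $E_I$ is the restriction
of its derivative.
\end{lem}

\begin{proof}
Let $A\to B$ be the $k$th structure on $E$. Then $TA|_B=TB\oplus A$, and the
derivative of $h_k(s)$ is $1\oplus s$. Since the scalar multiplications commute, the
$n$ splittings so obtained have a common refinement $TE|_M=\bigoplus V_I$ with $t$
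acting on $V_I$ as $t^I$. Here $V_\emptyset$ is the image of the derivative of the
retraction onto $M$, so it is $TM$.

If $k\in I$, then $V_I$ and $E_I$ both lie in $A|_M$. Each $h_j(s)$ is linear on the
fibres of $A|_M$, and so agrees there with its derivative. Hence $V_I$ and $E_I$ are
both the subbundle on which $h_j(0)$ is zero for $j\in I$ and the identity for
$j\notin I$. This identification sends $e\in E_I$ to the velocity at $s=0$ of the
curve $h_k(s)e$. The curve is the same for all $k\in I$, and morphisms respect it.
\end{proof}

For $0\in I\subseteq[n]$ define $E_I=(E_{I^c})^*$. This equation then holds for all
$I\subseteq[n]$. In particular $E_0$ is the dual of the ultracore $E_{\un}$.

\subsection*{The duals}

Let $A\to B$ be the $k$th structure on $E$. The \emph{dual} $E^{X_k}$ has total space
$A^*$, and its $k$th structure is $A^*\to B$. For $j\neq k$, the standard dual of a
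double vector bundle \cite[\S3]{M05} provides a further vector bundle structure on
$A^*$, whose scalar multiplication covers $h_j(s)$ on $B$ and satisfies
$\pair{h_j(s)\alpha}{h_j(s)a}=s\pair{\alpha}{a}$. This is the $j$th structure. The
formula shows that the $n$ scalar multiplications commute, so $E^{X_k}$ is an $n$-fold
vector bundle with final base $M$. In terms of $\T$,
\begin{equation}\label{eq:dual}
\pair{(\lambda_kt)\alpha}{ta}=t^{[n]}\pair{\alpha}{a}
\qquad\text{for }(a,\alpha)\in A\times_BA^*.
\end{equation}

By Lemma \ref{lem:weights} and duality, the bundles $E_I$, $I\subseteq[n]$, fall into
four classes:
\begin{equation}\label{eq:four}
\begin{aligned}
TB|_M&=\bigoplus_{0\notin I,\ k\notin I}E_I, &\qquad
A|_M&=\bigoplus_{0\notin I,\ k\in I}E_I,\\
T^*B|_M&=\bigoplus_{0\in I,\ k\in I}E_I, &
A^*|_M&=\bigoplus_{0\in I,\ k\notin I}E_I.
\end{aligned}
\end{equation}
Now $TE^{X_k}|_M=TB|_M\oplus A^*|_M$, and by \eqref{eq:dual} the element $\lambda_kt$
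acts on the summand $E_I$ as $t^I=(\lambda_kt)^{\lambda_kI}$. So this summand is
$(E^{X_k})_{\lambda_kI}$. Taking duals for the remaining $I$, we have
\begin{equation}\label{eq:bb}
(E^{X_k})_{\lambda_kI}=E_I\qquad\text{for all }I\subseteq[n].
\end{equation}
These identifications use only the canonical pairing, with no signs inserted, and
are the ones used in \cite{GM12}.

An isomorphism $\phi\co E\to F$ has an inverse transpose
$\phi^{X_k}\co E^{X_k}\to F^{X_k}$. Under \eqref{eq:bb} it induces on the building
bundles the same maps as $\phi$, or their inverse transposes.

\section{The duality functor groups}
\label{sect:dfg}

\subsection*{Statomorphisms}

Suppose that the building bundles of $E$ and $F$ have been identified, index by
index. A \emph{statomorphism} $E\to F$ is an isomorphism which induces the identity
on each of them. Let $\cat_n$ be the category of $n$-fold vector bundles and
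statomorphisms. With the identifications \eqref{eq:bb}, each $X_k$ is a functor
$\cat_n\to\cat_n$. (In \cite{GM12} one takes transposes, and passes between $\cat_n$
and its opposite by inverting arrows. This comes to the same thing.)

A word $W=X_{k_1}\cdots X_{k_r}$, applied from left to right, gives a functor
$E\mapsto E^W$. Put $\pi(W)=\lambda_{k_1}\cdots\lambda_{k_r}$. Then \eqref{eq:bb} gives
$(E^W)_I=E_{\pi(W)I}$.

\begin{df}
The \emph{duality functor group} $\dg_n$ consists of the words in $X_1,\dots,X_n$,
two words being equal when their functors are naturally isomorphic in $\cat_n$.
\end{df}

This is a group, since $X_k^2=1$ by ordinary double duality. In Example~\ref{ej:dec}
we may give $E_0,\dots,E_n$ distinct ranks, so naturally isomorphic words have the
same permutation. Thus $\pi$ is a homomorphism $\dg_n\to S_{n+1}$. It is surjective
because the $\lambda_k$ generate $S_{n+1}$, and we denote its kernel by $K_{n+1}$.

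\subsection*{The graph of a word}

The product in $\gra\rtimes S_{n+1}$ is
$(\gamma,\sigma)(\gamma',\sigma')=(\gamma+\sigma\gamma',\sigma\sigma')$. Extend
\eqref{eq:Psi} multiplicatively to words, and write $\Psi(W)=(\gamma_W,\pi(W))$. Thus
\begin{equation}\label{eq:rec}
\gamma_{WX_k}=\gamma_W+\pi(W)\,c_{0k}.
\end{equation}
Let $|\gamma|$ be the number of edges of $\gamma$, and $\gamma[I]$ the number with
both ends in $I$.

\begin{lem}\label{lem:walk}
If $\Psi(W)=(\gamma,\sigma)$, then
\begin{itemize}
\item[\rm(a)] the vertices of odd valency in $\gamma$ are $0$ and $\sigma(0)$ if these
are distinct, and there are none otherwise;
\item[\rm(b)] $(-1)^{|\gamma|}=\sgn\sigma$.
\end{itemize}
\end{lem}

\begin{proof}
Appending $X_k$ to $W$ adds the edge from $\sigma(0)$ to $\sigma\lambda_k(0)$ and
changes the sign of the permutation. Use induction on the length of $W$.
\end{proof}

Call a graph \emph{admissible} if its valencies and its number of edges are all even.
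By the lemma, $\gamma_W$ is admissible when $\pi(W)=1$. Note also that a nonzero graph
with even valencies has an edge which avoids $0$, since otherwise it would have a
vertex of valency $1$.

\section{Calculation of the signs on $T^*E$}
\label{sect:signs}

\subsection*{The Legendre map}

Let $A\to B$ be a vector bundle and let $f\co A\times_BA^*\to\R$ be the pairing. For
$(a,\alpha)\in A\times_BA^*$, say that $\mu\in T_a^*A$ is related to
$\nu\in T^*_\alpha A^*$ if
\begin{equation}\label{eq:leg}
\pair{\mu}{v}+\pair{\nu}{w}=df(v,w)
\qquad\text{for all }(v,w)\in T_{(a,\alpha)}(A\times_BA^*).
\end{equation}
Choose coordinates $(b,a)$ on $A$, linear in the fibres, and dual coordinates
$(b,\alpha)$ on $A^*$. If $\mu=p\,db+\alpha'\,da$ and $\nu=p'\,db+a'\,d\alpha$, then
\eqref{eq:leg} says that $p'=-p$, $\alpha'=\alpha$ and $a'=a$. The relation is
therefore the graph of a diffeomorphism, the \emph{Legendre map}
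\begin{equation}\label{eq:R}
R\co T^*A\to T^*A^*,\qquad (b,a,p,\alpha)\mapsto(b,\alpha,-p,a).
\end{equation}
By \eqref{eq:leg}, it is natural with respect to isomorphisms of vector bundles.

Now let $E$ be an $n$-fold vector bundle, and let $\T$ act on $T^*E$ by
\begin{equation}\label{eq:lift}
\pair{t\mu}{tv}=t^{[n]}\pair{\mu}{v},\qquad \mu\in T^*_eE,\ v\in T_eE.
\end{equation}
The factor $t_0$ scales the cotangent fibres. Its fixed set is the zero section $E$,
on which $\T$ acts as before. Along $M$, Lemma~\ref{lem:weights} gives
$$
T(T^*E)|_M=TE|_M\oplus T^*E|_M=\bigoplus_{I\subseteq[n]}E_I.
$$

\begin{prop}\label{prop:signs}
Let $W$ be a word and $\sigma=\pi(W)$. There is a diffeomorphism
$R_W\co T^*E\to T^*E^W$, equal to the identity on $M$ and natural with respect to all
isomorphisms of $n$-fold vector bundles, such that
\begin{itemize}
\item[\rm(i)] $R_W(t\mu)=(\sigma^{-1}t)\,R_W(\mu)$ for $t\in\T$;
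\item[\rm(ii)] its derivative along $M$ maps $E_I$ to $(E^W)_{\sigma^{-1}I}=E_I$ by
the sign $(-1)^{\gamma_W[I]}$.
\end{itemize}
\end{prop}

\begin{proof}
For $W=X_k$, take the Legendre map of the $k$th structure $A\to B$. Let $t$ act on
$A$ and $\lambda_kt$ on $A^*$. By \eqref{eq:dual} and \eqref{eq:lift}, this multiplies
all three terms of \eqref{eq:leg} by $t^{[n]}$, which proves (i).

Along $B$, the tangent bundles of $T^*A$ and $T^*A^*$ are both
$TB\oplus A\oplus T^*B\oplus A^*$, with summands corresponding to the coordinates
$b,a,p,\alpha$. Over $M$, matching these summands is exactly the identification
\eqref{eq:bb}. By \eqref{eq:R} the derivative of $R$ is $-1$ on $T^*B$ and $+1$ on the
other three. By \eqref{eq:four} it is therefore $-1$ on $E_I$ precisely when $I$
contains both $0$ and $k$. This is (ii).

For longer words put $R_{WX_k}=R_{X_k}\circ R_W$. Naturality and (i) are preserved.
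The last factor changes the sign of $E_I=(E^W)_{\sigma^{-1}I}$ precisely when
$\{0,k\}\subseteq\sigma^{-1}I$, that is, when the edge $\sigma c_{0k}$ lies in $I$. So
(ii) follows from \eqref{eq:rec}.
\end{proof}

Suppose that $\pi(W)=1$. Then $R_W$ is $\T$-equivariant, so it restricts to the fixed
sets of the factor $t_0$. With Lemma~\ref{lem:weights}, this gives the following.

\begin{cor}\label{cor:rho}
If $\pi(W)=1$, there is an isomorphism $\rho_W\co E\to E^W$, natural with respect to
all isomorphisms, which induces $(-1)^{\gamma_W[I]}$ on each building bundle $E_I$.
\end{cor}

\subsection*{The embedding theorem}

\begin{thm}\label{thm:embed}
Formula \eqref{eq:Psi} defines an injective homomorphism
$\Psi\co\dg_n\to\gra\rtimes S_{n+1}$.
\end{thm}

\begin{proof}
Since $X_k$ and $\Psi(X_k)$ both have square $1$, it suffices to show that a word $W$
is trivial in $\dg_n$ if and only if $\Psi(W)=1$. Either condition implies
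$\pi(W)=1$, so we assume this. If $\gamma_W=0$, then $\rho_W$ is a natural
statomorphism, and $W$ is trivial.

Suppose instead that $\gamma_W\neq0$ and that there is a natural statomorphism
$\eta\co E\to E^W$. Then $g=\eta^{-1}\circ\rho_W$ commutes with every statomorphism
$E\to E$, and induces $(-1)^{\gamma_W[I]}$ on $E_I$. Being admissible, $\gamma_W$ has
an edge $\{i,j\}$ with $i,j\neq0$. Let $E=\R^3$ be the decomposed bundle over a point
with coordinates $x,y,z$ on $E_i,E_j,E_{\{i,j\}}$, the other building bundles being
zero. The map $g$ commutes with $(x,y,z)\mapsto(sx,s'y,ss'z)$. Applying $\partial_s$,
$\partial_{s'}$ and $\partial_s\partial_{s'}$ at $s=s'=0$ to the three components of
this identity, and using the known signs on the building bundles, we get
$$
g(x,y,z)=(x,\;y,\;-z+\kappa xy)
$$
for some constant $\kappa$. But $\phi(x,y,z)=(x,y,z+xy)$ is a statomorphism, and the
coefficient of $xy$ is $\kappa-1$ in $g\circ\phi$ and $\kappa+1$ in $\phi\circ g$.
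This is a contradiction.
\end{proof}

\section{The group $K_{n+1}$}
\label{sect:K}

\begin{thm}\label{thm:kernel}
The map $W\mapsto\gamma_W$ is an isomorphism of $S_{n+1}$-modules from $K_{n+1}$ onto
the group of admissible graphs. Hence $K_{n+1}$ is a product of $\frac12(n+1)(n-2)$
copies of $C_2$, and
$$
|\dg_n|=2^{\frac12(n+1)(n-2)}\,(n+1)!\,.
$$
\end{thm}

\begin{proof}
By Theorem~\ref{thm:embed} the map is an injective homomorphism, and it takes
conjugation by $V\in\dg_n$ to the action of $\pi(V)$. Its image $L$ is therefore
$S_{n+1}$-invariant, and by Lemma~\ref{lem:walk} it consists of admissible graphs.

Write $\Delta_{ijk}$ for the triangle on $i,j,k$. For distinct $i,j,k\in\un$,
formula \eqref{eq:rec} gives
$$
\Psi(X_iX_jX_i)=\bigl(\Delta_{0ij},(i\,j)\bigr),\qquad
\Psi\bigl((X_iX_jX_iX_k)^2\bigr)=(\Delta_{0ij}+\Delta_{kij},1).
$$
By invariance, $L$ contains the sum of any two triangles with a common edge. Any
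triangle can be moved to any other by changing one vertex at a time, so $L$ contains
every sum of an even number of triangles. (For $n=2$ there is only one triangle, and
this is trivially true.)

Let $\gamma$ have even valencies, and add to it $\Delta_{0ij}$ for each of its edges
$\{i,j\}$ which avoids $0$. The result has even valencies and no edge avoiding $0$,
so it is zero. The $\binom n2$ triangles $\Delta_{0ij}$, which are clearly
independent, thus form a basis modulo $2$ for the graphs with even valencies. Each
has three edges, so the admissible graphs are the sums of an even number of them.
Hence $L$ contains all admissible graphs, and its dimension is
$\binom n2-1=\frac12(n+1)(n-2)$.
\end{proof}

\begin{ej}
For $n=2$ the only admissible graph is $0$, so $\dg_2=S_3$. For $n=3$ there are also
three quadrilaterals, and $|\dg_3|=96$. For $n=4$ the $32$ admissible graphs are $0$,
the fifteen quadrilaterals, and the complements of these sixteen graphs.
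\end{ej}

Theorem 5.2 of \cite{GM12} also describes the action of $K_{n+1}$ on statomorphisms.
We have not needed this action, but it is easily recovered. Let $E$ be decomposed
and let $\phi\co E\to E$ be a statomorphism. Differentiating
$\phi(te)_I=t^I\phi(e)_I$ at $t=0$, once in each $t_i$ with $i\in I$, gives
$$
\phi(e)_I=e_I+\sum_P\phi_P(e_{J_1},\dots,e_{J_m}),
$$
where $P=\{I^c,J_1,\dots,J_m\}$ runs over the partitions of $[n]$ which have $I^c$ as
a block and have $m\geq2$, and the $\phi_P$ are multilinear. The duals of $E$ are
again decomposed, so $E^W=E$ when $\pi(W)=1$. The action in question is
$\phi\mapsto\phi^W$.

\begin{prop}
For $W\in K_{n+1}$ we have $(\phi^W)_P=(-1)^d\phi_P$, where $d$ is the number of edges
of $\gamma_W$ which join different blocks of $P$.
\end{prop}

\begin{proof}
Multiplying all the $e_I$ by one nonzero scalar is an automorphism of $E$ which $W$
leaves unchanged. By naturality $\rho_W$ commutes with it. So $\rho_W$ is linear on
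the Whitney sum of the $E_I$, and $\rho_W(e)_I=(-1)^{\gamma_W[I]}e_I$. Naturality also
gives $\phi^W=\rho_W\circ\phi\circ\rho_W^{-1}$. Hence $\phi_P$ changes sign
$\gamma_W[I]-\sum_l\gamma_W[J_l]$ times, that is, once for each edge joining two
different blocks $J_l$. The other edges counted by $d$ join $I$ to $I^c$, and there is
an even number of these because all valencies are even.
\end{proof}

\section{Description of $\dg_n$}
\label{sect:desc}

\begin{prop}
The centre of $\dg_n$ has order $2$ if $4$ divides $n$, and is trivial otherwise.
\end{prop}

\begin{proof}
As $S_{n+1}$ has trivial centre, the central elements are the $S_{n+1}$-invariant
elements of $K_{n+1}$. The only nonzero invariant graph is the complete graph. It has
valencies $n$ and $\frac12n(n+1)$ edges, so it is admissible exactly when $4$ divides
$n$.
\end{proof}

This completes the proof of the theorem of Gracia-Saz and Mackenzie. It also
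identifies the whole image of $\Psi$.

\begin{cor}\label{cor:image}
The image of $\Psi$ consists of all pairs $(\gamma,\sigma)$ which satisfy {\rm(a)} and
{\rm(b)} of Lemma~{\rm\ref{lem:walk}}.
\end{cor}

\begin{proof}
For each $\sigma$ the image contains one such pair, and any two such pairs differ by
an admissible graph. Apply Theorem~\ref{thm:kernel}.
\end{proof}

The sequence \eqref{eq:ses} is known to split for $n=4$ and for $n\equiv2\pmod4$
\cite{GM12}, and not to split for $n=3$ \cite{GM09}. The corollary settles every
case. The splitting below is the familiar inversion set of a permutation, taken with
respect to a suitable orientation of the complete graph.

\begin{prop}
The sequence \eqref{eq:ses} splits if and only if $n\not\equiv3\pmod4$.
\end{prop}

\begin{proof}
Let $n\equiv3\pmod4$, and let $\sigma$ be an involution of $[n]$ without fixed points.
It is an even permutation. A splitting would give an involution $(\gamma,\sigma)$ in
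the image of $\Psi$, and then $\sigma\gamma=\gamma$. The vertices $v$ and $\sigma(v)$
have equal valencies, so $|\gamma|$ is the sum of the valencies of one vertex from
each such pair. By (a) exactly one term of this sum is odd, which contradicts (b).

If $n\not\equiv3\pmod4$, then $n+1$ or $\binom{n+1}2$ is odd, so we can choose
$\epsilon\in\{0,1\}$ with $(n+1)\epsilon+1\equiv\binom{n+1}2\pmod2$. Orient the
complete graph on $[n]$, reversing edges $\{0,i\}$ as necessary so that every
$i\neq0$ has outdegree congruent to $\epsilon$ modulo $2$. The outdegrees add up to
$\binom{n+1}2$, so that of $0$ has the opposite parity. Call this orientation $O$,
and let $\delta_\sigma$ consist of the edges on which $O$ and $\sigma O$ disagree.
Then $\delta_{\sigma\tau}=\delta_\sigma+\sigma\delta_\tau$, so
$\sigma\mapsto(\delta_\sigma,\sigma)$ is a homomorphism.

The valency of a vertex in $\delta_\sigma$ has the parity of the difference between
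its outdegrees in $O$ and $\sigma O$, which gives (a). Permuting the variables in
$\prod(z_i-z_j)$, the product being over the arrows $i\to j$ of $O$, gives (b). By
Corollary~\ref{cor:image} the homomorphism takes values in the image of $\Psi$, and
so splits \eqref{eq:ses}.
\end{proof}

\end{document}
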